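\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{taller}[subsection]{$\!\!$}
\newenvironment{blanko}[1]%
{\begin{taller}{\normalfont\bfseries #1}\normalfont}%
{\end{taller}}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tensor}{\otimes}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\FinSet}{\mathbf{FinSet}}
\newcommand{\done}{\hfill$\square$}

\title{Categorification of unipotent groups:\\
an obstruction, and the case of Chevalley groups}
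\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Kock lifted the Butcher group of $P$-trees to a polynomial monoidal structure
  on a category of families of finite sets. We ask which other groups can be
  lifted in this way, and find an obstruction that is independent of the choice
  of coordinates: the pentagon equation forces certain centralisers to be
  smooth to second order in characteristic $2$. This settles the question for
  the maximal unipotent subgroups of Chevalley groups. All of them are defined
  over $\N$, but they lift to finite sets precisely in types $A_n$ and $B_2$.
  If the objects are allowed symmetries, a graded lift exists precisely in
  types $A_n$ and $C_n$. In particular, Ringel's construction of the Chevalley
  Lie ring as a Hall Lie ring has no analogue over $\F_1$ in types $D$ and $E$.
\end{abstract}

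%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{blanko}{Group laws made of finite sets.}
  The comultiplication of the Connes--Kreimer Hopf algebra \cite{CK} amounts to
  a polynomial group law whose coefficients count cuts of trees.
  Kock~\cite{Kock} showed, for the bialgebra of $P$-trees, that these
  polynomials can be evaluated on finite sets. Sums become disjoint unions,
  products become cartesian products, and the associative law becomes a natural
  bijection satisfying the pentagon equation. Many other Hopf algebras have
  since been given such `objective' models, mostly by means of decomposition
  spaces \cite{GKT1}, \cite{GKTr}, \cite{DK}, in which sets are replaced by
  groupoids.
\end{blanko}

\begin{blanko}{The converse question.}
  In these constructions the combinatorial objects are known in advance. It is
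  natural to wonder how much of algebra can be reached in this way (see the
  introduction of \cite{HKS}). Suppose then that we are handed a group scheme.
  Is there \emph{any} system of coordinates in which its law lifts to finite
  sets?

  Positivity of the coefficients is of no help here: we shall see that every
  triangular group law over $\Z$ acquires nonnegative coefficients after a change
  of coordinates, and usually in infinitely many ways. Nor is it enough to
  check that the pentagon has no solution in one of these coordinate systems. A
  negative answer requires an invariant of the group itself.

  The basic test case is the maximal unipotent subgroup $N$ of a Chevalley
  group. Tits~\cite{Tits} proposed that Chevalley groups should come from a
  geometry of finite sets, over `the field with one element'.
  Ringel~\cite{Ringel} obtained the Lie ring $\n_\Z$ of $N$ by counting
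  subobjects of modules over $\F_q$ and then putting $q=1$. One would like these
  numbers to count actual subobjects of something.
\end{blanko}

\begin{blanko}{Theorem.}\label{main}
  {\em Let $\Phi$ be a finite reduced root system, let $N$ be the corresponding
  maximal unipotent group scheme over $\Z$, and let $\n_\Z$ be its Lie ring.
  \begin{enumerate}
    \item[(a)] For every $\Phi$, the law of $N$ has nonnegative integer
    coefficients in suitable homogeneous coordinates.

    \item[(b)] $N$ is categorified by a polynomial monoidal structure on
    families of finite sets, in some system of coordinates, if and only if every
    component of $\Phi$ has type $A_n$ or $B_2=C_2$.

    \item[(c)] The graded Lie ring $\n_\Z$ is the Hall Lie ring of a groupoid
    model (\ref{model}) if and only if every component of $\Phi$ has type $A_n$
    or $C_n$.
  \end{enumerate}}

  \noindent Thus natural numbers, groupoids and sets give three strictly
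  decreasing classes of examples. In (b) no compatibility with the grading is
  assumed.
\end{blanko}

\begin{blanko}{The obstruction.}
  The negative statements rest on a property shared by all categorifiable
  groups (Theorem~\ref{obstruction}). Over a field of characteristic $2$, let
  $x$ be an element of the Lie algebra $\g$ with $x^{[2]}=0$. Then
  \begin{quote}
    {\em every vector in $[x,\g]$ is tangent to a curve that centralises $x$ up
    to second order.}
  \end{quote}
  The reason is that a categorified monomial has a \emph{set} of factors, which
  can be ordered. An ordering lifts the quadratic term of a Taylor expansion to
  a bilinear map. Two orderings are compared by counting inversions, and the
  pentagon says that the number of inversions around a certain loop is even.
\end{blanko}

\begin{blanko}{Outline of the paper.}
  Section~\ref{Sec:laws} introduces the groups and proves (a).
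  Section~\ref{Sec:poly} recalls polynomial functors and constructs the
  categorifications in (b). Section~\ref{Sec:order} sets up the calculus of
  orderings, from which the obstruction is derived in Section~\ref{Sec:obs}. In
  Section~\ref{Sec:chev} it is evaluated on four small root systems, which
  completes (b). Section~\ref{Sec:beyond} treats objects with symmetries and
  proves (c).
\end{blanko}

\begin{blanko}{Related work.}
  Coherent algebras in spans are the same as $2$-Segal objects, by
  Stern~\cite{Stern}. Contreras, Keller and Mehta~\cite{CKM} point out that an
  associative multiplication in spans need not admit a coherent associator. That
  problem concerns a fixed basis, whereas here all changes of generators are
  allowed.

  Szczesny~\cite{Szczesny} studied Hall algebras of quiver representations over
  $\F_1$. He showed that they recover $U(\n)$ in type $A$ and fail to do so in
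  type $D_4$. Part (c) shows that the failure cannot be repaired by choosing a
  better category of the same kind. There are positive results on Chevalley
  groups over $\F_{1^2}$, by Connes and Consani~\cite{CC}, and over blueprints
  and semirings, by Lorscheid~\cite{Lorscheid}; see Borger~\cite{Borger} for
  algebraic geometry over $\N$. These notions do not ask for coherent
  bijections.

  The comparison of orderings in Section~\ref{Sec:order} is modelled on
  Steenrod's cup-$1$ product~\cite{Steenrod}. Non-smooth centralisers in bad
  characteristic are a known phenomenon; see Herpel~\cite{Herpel}. We are not
  aware that they have been linked to the pentagon equation before.
\end{blanko}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Group laws over the natural numbers}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{Sec:laws}

\begin{blanko}{Triangular laws.}
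  A group law on affine space over $\Z$, with coordinates $z_1,\dots,z_n$, is
  \emph{triangular} if
  $$
  z_i(ab)=z_i(a)+z_i(b)+K_i(a,b),
  $$
  where the polynomial $K_i$ involves only the first $i-1$ coordinates of $a$
  and $b$, and each of its monomials involves both $a$ and $b$.
\end{blanko}

\begin{blanko}{Proposition.}\label{positive}
  {\em Every triangular law has nonnegative coefficients after a change of
  coordinates $z_i\mapsto z_i+\varphi_i(z_1,\dots,z_{i-1})$ over $\Z$. If the
  law is homogeneous for some grading, the change can be taken homogeneous.}
\end{blanko}

\noindent\emph{Proof.}
Suppose that $K_1,\dots,K_{i-1}$ have nonnegative coefficients. For each negative
term $-r\,m(a)m'(b)$ of $K_i$, where $m$ and $m'$ are nonconstant monomials, add
$r\,mm'$ to $z_i$. This adds to $K_i$ the polynomial
$$
r\big((mm')(ab)-(mm')(a)-(mm')(b)\big).
$$
By the induction hypothesis its coefficients are nonnegative, and that of
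$m(a)m'(b)$ is at least $r$. So the new $K_i$ is nonnegative. The law is still
triangular, and homogeneity is preserved. \done

\begin{blanko}{Chevalley groups.}\label{chev}
  We refer to \cite{Carter} and \cite{Jantzen}, II.1. The group $N$ is the
  product, as a scheme, of root subgroups $u_\alpha(\lambda)$ for
  $\alpha\in\Phi^+$. Its Lie ring $\n_\Z$ has the Chevalley basis $(e_\alpha)$.
  The Hopf algebra $\mathcal O(N)$ is graded by the root lattice, and is
  polynomial on one generator of each weight $\alpha\in\Phi^+$. When the roots
  are listed by increasing height, homogeneity forces the law to be triangular.
  So Proposition~\ref{positive} proves Theorem~\ref{main}(a).

  For distinct positive roots $\alpha,\beta$, let $q$ be the largest integer
  such that $\beta-q\alpha$ is a root. Then
  \begin{equation}\label{eq:Ad}
    \Ad(u_\alpha(\lambda))\,e_\beta
    =\sum_{j\geq0}\pm\binom{q+j}{j}\lambda^j e_{\beta+j\alpha},
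    \qquad
    [e_\alpha,e_\beta]=\pm(q+1)\,e_{\alpha+\beta},
  \end{equation}
  where $e_\mu=0$ if $\mu$ is not a root (\cite{Carter}, Ch.~4).
\end{blanko}

\begin{blanko}{Types $A$ and $C$.}\label{AC}
  In type $A_{n-1}$, the group $N$ consists of the upper unitriangular $n\times
  n$ matrices. In type $C_n$ it consists of pairs $(g,S)$ of $n\times n$
  matrices, with $g$ upper unitriangular and $S$ symmetric, and
  \begin{equation}\label{eq:C}
    (g,S)(g',S')=(gg',\;S+gS'g^{\mathsf T}).
  \end{equation}
  In the coordinates $g_{ij}$ ($i<j$) and $S_{ij}$ ($i\leq j$), of weights
  $\eps_i-\eps_j$ and $\eps_i+\eps_j$, the coefficients are already nonnegative.
\end{blanko}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Polynomial functors and categorified laws}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{Sec:poly}

We use the framework of \cite{Kock}, \S4, with finite index sets. The general
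theory is in \cite{GK}.

\begin{blanko}{Polynomial functors.}\label{poly}
  Put $\A^I=\FinSet^I$. A diagram of finite sets $I\leftarrow E\to B\to J$
  defines the \emph{polynomial functor} $P:\A^I\to\A^J$ with
  $$
  P(X)_j=\sum_{b\in B_j}\ \prod_{s\in E_b}X_s .
  $$
  We call $b\in B_j$ a \emph{monomial} of $P_j$, and $s\in E_b$ a \emph{slot} of
  $b$. The image of $s$ in $I$ is its \emph{colour}, and $X_s$ is the member of
  $X$ of that colour. Read in a commutative ring, the same formula defines a
  polynomial map $|P|$ with coefficients in $\N$.

  Each $P_j$ is a sum of representable functors. By the Yoneda lemma, a natural
  isomorphism $P\cong P'$ therefore consists of bijections between the
  monomials, together with colour-preserving bijections between the slots of
  corresponding monomials. Such an isomorphism exists if and only if $|P|=|P'|$.
\end{blanko}

\begin{blanko}{Categorifiable groups.}\label{def}
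  A \emph{categorified law} is a monoidal structure on some $\A^I$ whose tensor
  product $\A^{I+I}\to\A^I$ is a polynomial functor. It makes $R^I$ into a
  monoid, naturally in the commutative ring $R$. The neutral element
  $u\in\N^I$ is the cardinality of the unit object.

  A group scheme over a ring $k$ is \emph{categorifiable} if it is isomorphic
  over $k$ to the group of invertible elements of such a monoid. The isomorphism
  is arbitrary, so the notion does not depend on coordinates. It is preserved by
  products and by extension of scalars. Passing to invertible elements allows
  for bialgebras that are not connected, like those in \cite{Kock}.
\end{blanko}

\begin{blanko}{Proposition.}\label{three}
  {\em A triangular law with nonnegative coefficients, homogeneous for a grading
  in which every coordinate has degree $1$, $2$ or $3$, is the cardinality of a
  categorified law.}
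\end{blanko}

\noindent\emph{Proof.}
Lift $K$ to a polynomial functor and put $X\tensor Y=X+Y+K(X,Y)$. We identify
$X\tensor0=X=0\tensor X$. In both $(X\tensor Y)\tensor Z$ and $X\tensor(Y\tensor
Z)$, the monomials that miss at least one of the three arguments add up to
$$
X+Y+Z+K(X,Y)+K(X,Z)+K(Y,Z).
$$
Let the associator be the identity on this summand. The complementary summands
have equal cardinality polynomials, and between them we choose any isomorphism.
The associator is then the identity whenever one argument is $0$. This gives the
triangle equation, and also the pentagon equation whenever one of its four
arguments is $0$. But a monomial of the fourfold product has degree at most $3$.
It therefore misses one of the arguments, and on it the pentagon can be checked
with that argument set to $0$. \done

\begin{blanko}{Types $A_n$ and $B_2$.}\label{exist}
  Matrices of finite sets form a monoidal category under matrix multiplication,
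  which is composition of spans. The upper unitriangular ones categorify $N$ in
  type $A$. In type $B_2=C_2$ the roots have heights $1,1,2,3$, so
  Proposition~\ref{three} applies to \eqref{eq:C}. Taking products, we obtain
  the `if' part of Theorem~\ref{main}(b).
\end{blanko}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Orderings and second derivatives}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{Sec:order}

From now on $k$ is a field of characteristic $2$, and $R$ is a commutative
$k$-algebra.

\begin{blanko}{Orderings.}
  Let $P:\A^J\times\A^I\to\A^I$ be a polynomial functor. Slots with colour in
  $I$ are called \emph{active}, and the others \emph{passive}. An
  \emph{ordering} $\omega$ of $P$ is a linear order on the active slots of each
  monomial. By \ref{poly}, orderings can be transported along natural
  isomorphisms.

  Fix values $\pi\in R^J$ and $p\in R^I$, and expand
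  $$
  |P|(\pi,p+v)=|P|(\pi,p)+Tv+Q(v)+\cdots,
  $$
  with $T$ linear and $Q$ quadratic. For distinct active slots $s,t$ of a
  monomial $b$, let $m_b^{st}\in R$ be the product of the values at $(\pi,p)$ of
  all the other slots of $b$. An ordering gives a bilinear map
  $$
  \beta^\omega(v,w)_i=\sum_{b\in B_i}\ \sum_{s<t} m_b^{st}\,v_s w_t ,
  \qquad\text{with}\qquad \beta^\omega(v,v)=Q(v).
  $$
  Two orderings give a quadratic map
  $$
  c[\omega,\omega'](v)_i=\sum_{b\in B_i}\ \sum_{\{s,t\}} m_b^{st}\,v_s v_t ,
  $$
  where the inner sum is over the \emph{inversions}, that is, the unordered
  pairs of active slots on which $\omega$ and $\omega'$ disagree. For a
  quadratic map $c$ we write $\nabla c(v,w)=c(v+w)-c(v)-c(w)$.
\end{blanko}

\begin{blanko}{Substitution.}\label{subst}
  Substituting polynomial functors into the passive slots does not affect the
  active ones. Orderings are then inherited, and the new $\beta$ and $c$ are the
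  old ones evaluated at the substituted values.

  Now substitute $P':\A^{J'}\times\A^I\to\A^I$ into the active slots of $P$. A
  monomial of the result $P\circ P'$ consists of a monomial $b$ of $P$ and, for
  each active slot $s$ of $b$, a monomial $b_s$ of the corresponding component
  of $P'$. Its active slots are the pairs $(s,s')$ with $s'$ active in $b_s$.
  Orderings $\omega$ of $P$ and $\eta$ of $P'$ give the lexicographic ordering
  $\omega*\eta$ of $P\circ P'$. The operation $*$ is associative. Below, $T'$
  denotes the linear term of $P'$ at $p$, and the data of $P$ are evaluated at
  the image of $p$ under $|P'|$.
\end{blanko}

\begin{blanko}{Lemma.}\label{rules}
  {\em The following identities hold:}
  \begin{align}
    \nabla c[\omega,\omega'] &= \beta^\omega+\beta^{\omega'}, \label{r1}\\
    c[\omega,\omega''] &= c[\omega,\omega']+c[\omega',\omega''], \label{r2}\\
    \beta^{\omega*\eta}(v,w) &= \beta^\omega(T'v,T'w)+T\beta^\eta(v,w),
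      \label{r3}\\
    c[\omega*\eta,\omega'*\eta'](v) &= c[\omega,\omega'](T'v)
      +T\,c[\eta,\eta'](v). \label{r4}
  \end{align}
\end{blanko}

\noindent\emph{Proof.}
In \eqref{r1}, an inversion contributes $m_b^{st}(v_sw_t+v_tw_s)$ to both sides.
Any other pair contributes nothing to the left side, and the same term twice to
the right side. For \eqref{r2}, a pair is an inversion of $(\omega,\omega'')$
precisely when it is an inversion of exactly one of $(\omega,\omega')$ and
$(\omega',\omega'')$.

For \eqref{r3} and \eqref{r4}, consider two active slots $(s,s')$ and $(t,t')$.
If $s\neq t$, their order is that of $s$ and $t$. Summing over $(b_s,s')$ and
$(b_t,t')$ produces the factors $T'$, and summing over the remaining inner
monomials produces the value of $|P'|$ in the other active slots of $b$. This
gives the first term. If $s=t$, their order is that of $s'$ and $t'$. The sum
over $b_s$ and its pairs of slots gives $\beta^\eta$ or $c[\eta,\eta']$, and the
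remaining sums give $T$. This is the second term. \done

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The obstruction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{Sec:obs}

Let $G$ be a group scheme over $k$ with Lie algebra $\g$. An element $x\in\g$
defines a point $g_t\in G(R)$ for each $t\in R$ with $t^2=0$. We call $x$
\emph{square-zero} if $g_{t_1}g_{t_2}=g_{t_1+t_2}$ for all such $t_1,t_2$. This
is the usual condition $x^{[2]}=0$.

\begin{blanko}{Theorem.}\label{obstruction}
  {\em Let $G$ be a categorifiable group over a field $k$ of characteristic $2$.
  Let $x\in\g$ be square-zero, let $v\in\g$, and let $\gamma\in
  G(k[\lambda]/\lambda^3)$ be any curve through the identity with tangent vector
  $[x,v]$. Then
  $$
  \Ad(\gamma)\,x=x+\lambda^2z\qquad\text{with}\qquad z\in[x,\g].
  $$}
\end{blanko}

\noindent Changing the second-order term of $\gamma$ by $w$ changes $z$ by
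$[x,w]$. So the conclusion says that $\gamma$ can be chosen to centralise $x$.

\begin{blanko}{Description of the cochains.}\label{cochains}
  Fix a categorified law on $\A^I$ giving $G$, so that $\g=k^I$. For $g\in G(R)$
  expand conjugation around the identity:
  $$
  g\,(u+v)\,g^{-1}=u+T_gv+Q_g(v)+\cdots .
  $$
  Thus $T_g=\Ad(g)$. We shall construct bilinear maps $\beta_g$ and quadratic
  maps $c_{g,h}$ from $R^I$ to $R^I$, natural in $R$, such that
  \begin{gather}
    \beta_g(v,v)=Q_g(v), \label{c1}\\
    \nabla c_{g,h}(v,w)=\beta_g(T_hv,T_hw)+T_g\beta_h(v,w)+\beta_{gh}(v,w),
      \label{c2}\\
    c_{g,h}(T_lv)+c_{gh,l}(v)+c_{g,hl}(v)+T_g\,c_{h,l}(v)=0 \label{c3}
  \end{gather}
  for all $g,h,l\in G(R)$.

  Consider the functor $F(A,X,A')=(A\tensor X)\tensor A'$, with $X$ active, and
  choose any ordering $\omega$ of it. Let $\beta_g$ be $\beta^\omega$ evaluated
  at $(g,u,g^{-1})$. Inverses are taken only after passing to $R$. Clearly
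  \eqref{c1} holds.

  The associator provides an isomorphism
  \begin{equation}\label{eq:phi}
    F(A,F(B,X,B'),A')\;\cong\;F(A\tensor B,\,X,\,B'\tensor A').
  \end{equation}
  The left side has the ordering $\omega_{A|B}=\omega*\omega$. The right side
  inherits $\omega$, and transporting it to the left side gives an ordering
  $\omega_{AB}$. Define
  $$
  c_{g,h}=c[\omega_{A|B},\omega_{AB}]
  \quad\text{evaluated at}\quad (A,B,X,B',A')=(g,h,u,h^{-1},g^{-1}).
  $$
  Then \eqref{c2} follows from \eqref{r1}, \eqref{r3} and \ref{subst}.
\end{blanko}

\begin{blanko}{Proof of the cocycle identity \eqref{c3}.}\label{cocycle}
  Instances of \eqref{eq:phi} form a square
  $$
  \begin{array}{ccc}
    F(A,F(B,F(C,X,C'),B'),A') & \longrightarrow &
    F(A,F(B\tensor C,X,C'\tensor B'),A') \\[4pt]
    \big\downarrow && \big\downarrow \\[4pt]
    F(A\tensor B,F(C,X,C'),B'\tensor A') & \longrightarrow &
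    F(A\tensor B\tensor C,X,C'\tensor B'\tensor A').
  \end{array}
  $$
  In the last corner we also rebracket the passive arguments, which preserves
  the ordering inherited from $\omega$. The square commutes by Mac~Lane's
  coherence theorem (\cite{MacLane}, Ch.~VII). This is the only use of the
  pentagon.

  Each corner has an ordering made lexicographically from copies of $\omega$.
  Transport these to the first corner, and call them $\omega_{A|B|C}$,
  $\omega_{A|BC}$, $\omega_{AB|C}$ and $\omega_{ABC}$. The last one is the same
  along both routes because the square commutes. Evaluate at
  $(g,h,l,u,l^{-1},h^{-1},g^{-1})$. By \eqref{r4} and \ref{subst},
  \begin{equation}\label{eq:four}
  \begin{aligned}
    c[\omega_{A|B|C},\omega_{AB|C}]&=c_{g,h}\circ T_l, &\qquad
    c[\omega_{AB|C},\omega_{ABC}]&=c_{gh,l},\\
    c[\omega_{A|B|C},\omega_{A|BC}]&=T_g\circ c_{h,l}, &
    c[\omega_{A|BC},\omega_{ABC}]&=c_{g,hl}.
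  \end{aligned}
  \end{equation}
  By \eqref{r2}, both rows add up to $c[\omega_{A|B|C},\omega_{ABC}]$. This
  proves \eqref{c3}. \done
\end{blanko}

\begin{blanko}{Proof of Theorem~\ref{obstruction}.}\label{proof}
  We use only \eqref{c1}, \eqref{c2}, and the instance of \eqref{c3} at the
  given vector $v$. This will matter in Section~\ref{Sec:beyond}.

  Put $D=\ad x$, so that $T_{g_t}=1+tD$. Since $g_{t_1}g_{t_2}=g_{t_1+t_2}$, we
  have $D^2=0$. By naturality in $R$ we can write
  $$
  \beta_{g_t}=\beta_0+t\beta_1,\qquad Q_{g_t}=tQ_1,\qquad
  c_{g_{t_1},g_{t_2}}=c_{00}+t_1c_{10}+t_2c_{01}+t_1t_2\,c_{11},
  $$
  with coefficients defined over $k$. By \eqref{c1}, $Q_1(w)=\beta_1(w,w)$.

  Take $g=g_{t_1}$ and $h=g_{t_2}$ in \eqref{c2}, with $w=Dv$. The coefficient
  of $t_1t_2$ is
  \begin{equation}\label{eq:a}
  \begin{aligned}
    \nabla c_{11}(v,Dv)
    &=\beta_1(Dv,Dv)+\beta_1(v,D^2v)+D\beta_1(v,Dv)\\
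    &=Q_1(Dv)+D\beta_1(v,Dv).
  \end{aligned}
  \end{equation}
  Next take also $l=g_{t_3}$, and extract the coefficient of $t_1t_2t_3$ in
  \eqref{c3}. The first term is $c_{g,h}(v+t_3Dv)$, which contributes $\nabla
  c_{11}(v,Dv)$. The second term has degree at most one in $t_1+t_2$, and the
  third has degree at most one in $t_2+t_3$, so they contribute nothing. The
  last term contributes $Dc_{11}(v)$. Hence $\nabla c_{11}(v,Dv)=Dc_{11}(v)$,
  and comparison with \eqref{eq:a} gives
  \begin{equation}\label{eq:key}
    Q_1(Dv)\in D\g .
  \end{equation}

  Finally write $\gamma=u+\lambda Dv+\lambda^2w$, and compute over
  $k[t,\lambda]/(t^2,\lambda^3)$. As $D^2=0$,
  $$
  g_t\,\gamma\,g_t^{-1}=\gamma+t\lambda^2z,\qquad\text{where } z=Dw+Q_1(Dv).
  $$
  By \eqref{eq:key}, $z\in D\g$. Since $t\lambda^2$ is annihilated by $t$ and by
  $\lambda$, it follows that $g_t\gamma g_t^{-1}\gamma^{-1}=u+t\lambda^2z$. The
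  left side equals $u+t(x-\Ad(\gamma)x)$, and the theorem follows. \done
\end{blanko}

\begin{blanko}{Example.}
  For matrices the conclusion can be seen directly. If $x^2=0$ and $y=xv+vx$,
  then $xy=xvx=yx$, so the curve $1+\lambda y$ centralises $x$. The theorem says
  that this feature of associative algebras survives in every categorified law,
  whatever its degree.
\end{blanko}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Chevalley groups over finite sets}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{Sec:chev}

\begin{blanko}{Four subdiagrams.}\label{four}
  Every connected Dynkin diagram other than $A_n$ and $B_2$ has a subdiagram of
  type $D_4$, $B_3$, $C_3$ or $G_2$. In each of these we single out a simple
  root $\alpha_0$. Let $S$ be the set of its other simple roots, and $\theta$
  its highest root:
  $$
  \begin{array}{c|c|c|c}
    & \alpha_0 & S & \theta\\ \hline
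    D_4 & \text{the central node} & \alpha_1,\ \alpha_2,\ \alpha_3 &
      2\alpha_0+\alpha_1+\alpha_2+\alpha_3\\
    B_3 & \eps_2-\eps_3 & \eps_1-\eps_2,\ \ \eps_3 & \eps_1+\eps_2\\
    C_3 & \eps_2-\eps_3 & \eps_1-\eps_2,\ \ 2\eps_3 & 2\eps_1\\
    G_2 & \text{the long simple root} & \alpha_1 & 2\alpha_0+3\alpha_1
  \end{array}
  $$
  Suppose that $\Phi$ contains one of these subdiagrams. In $\n=\n_\Z\tensor k$
  and in $N(k[\lambda]/\lambda^3)$, put
  $$
  x=\sum_{\alpha\in S}e_\alpha,\qquad v=e_{\alpha_0},\qquad
  \gamma=\prod_{\alpha\in S}u_{\alpha_0+\alpha}(\lambda),
  $$
  with the product in the order listed. No two roots of $S$ are adjacent, so
  their root subgroups commute, and $x$ is square-zero. The difference of two
  simple roots is not a root, so \eqref{eq:Ad} gives $[x,v]=\sum_{\alpha\in
  S}e_{\alpha_0+\alpha}$. This is the tangent vector of $\gamma$.
\end{blanko}

\begin{blanko}{Lemma.}\label{compute}
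  {\em In all four cases $\Ad(\gamma)x=x+\lambda^2e_\theta$, and
  $e_\theta\notin[x,\n]$.}
\end{blanko}

\noindent\emph{Proof.}
All root strings below lie in the span of the subdiagram, so the rest of $\Phi$
plays no role. We apply \eqref{eq:Ad}, and signs can be ignored.

\emph{Type $D_4$.} For $\{i,j,l\}=\{1,2,3\}$ we have
$$
\Ad(\gamma)e_{\alpha_i}=e_{\alpha_i}
+\lambda\,(e_{\alpha_0+\alpha_i+\alpha_j}+e_{\alpha_0+\alpha_i+\alpha_l})
+\lambda^2e_\theta .
$$
In the sum over $i$, each linear term occurs twice and $e_\theta$ occurs three
times.

\emph{Type $B_3$.} Here
$\gamma=u_{\eps_1-\eps_3}(\lambda)\,u_{\eps_2}(\lambda)$. The right factor sends
$x$ to
$$
x+\lambda e_{\eps_1}+\lambda^2e_{\eps_1+\eps_2}+2\lambda e_{\eps_2+\eps_3}
\;=\;x+\lambda e_{\eps_1}+\lambda^2e_\theta .
$$
The left factor adds $\lambda e_{\eps_1}$ to $e_{\eps_3}$, and fixes the other
three root vectors present.

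\emph{Type $C_3$.} Here
$\gamma=u_{\eps_1-\eps_3}(\lambda)\,u_{\eps_2+\eps_3}(\lambda)$. The right factor
sends $x$ to $x+\lambda e_{\eps_1+\eps_3}$. The left factor fixes
$e_{\eps_1-\eps_2}$, adds $2\lambda e_\theta=0$ to $e_{\eps_1+\eps_3}$, and adds
$\lambda e_{\eps_1+\eps_3}+\lambda^2e_\theta$ to $e_{2\eps_3}$.

\emph{Type $G_2$.} The $(\alpha_0+\alpha_1)$-string through $\alpha_1$ is
$-\alpha_0,\ \alpha_1,\ \alpha_0+2\alpha_1,\ \theta$. So $q=1$, and
$\Ad(\gamma)x=x+2\lambda e_{\alpha_0+2\alpha_1}+3\lambda^2e_\theta$.

This proves the formula. An element of $[x,\n]$ can have an $e_\theta$-component
only through a bracket $[e_\alpha,e_{\theta-\alpha}]$ with $\alpha\in S$. The
only case in which $\theta-\alpha$ is a root is $\alpha=\eps_1-\eps_2$ in type
$C_3$, and there the bracket is $2e_\theta=0$. \done

\begin{blanko}{Proof of Theorem~\ref{main}(b).}
  Existence was shown in \ref{exist}. If some component of $\Phi$ is not of type
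  $A_n$ or $B_2$, then by \ref{four} and Lemma~\ref{compute} the group $N_k$
  violates the conclusion of Theorem~\ref{obstruction}. Hence $N$ is not
  categorifiable over any field of characteristic $2$, and in particular not
  over $\Z$. \done
\end{blanko}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Beyond sets}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{Sec:beyond}

The $P$-trees of \cite{Kock} have no automorphisms, unlike ordinary trees or
objects of a category of modules. We now determine how much is gained by allowing
symmetries.

\begin{blanko}{Groupoid models.}\label{model}
  By a \emph{groupoid model} we mean a symmetric monoidal decomposition groupoid
  $\XX$, in the sense of \cite{GKT1}, with three properties. The groupoid
  $\XX_0$ is contractible. The homotopy fibres of $d_1:\XX_2\to\XX_1$ are finite
  sets. Finally, $\XX_1$ is the free symmetric monoidal groupoid on a groupoid
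  of \emph{connected objects}, with a finite set $I$ of isomorphism classes.

  We need only the following consequences of the definition. Every object $a$ of
  $\XX_1$ has a finite set of connected components. It also has a finite set
  $\Fl_n(a)$ of \emph{$n$-flags}, namely the fibre of the long-edge map
  $\XX_n\to\XX_1$. An $n$-flag has $n$ \emph{layers}, which are again objects,
  and adjacent layers can be merged. Moreover:
  \begin{itemize}
    \item a flag of $a$ is the same as a flag of each component of $a$, the
    layers being the disjoint unions of the layers;
    \item a refinement of one layer of a flag is the same as a flag of that
    layer, compatibly with further refinement.
  \end{itemize}

  The incidence bialgebra of $\XX$ is the polynomial ring $\Z[I]$, with
  $\Delta(a)=\sum a_1\tensor a_2$ summed over $\Fl_2(a)$. Let $f_{ij}^l$ be the
  number of $2$-flags of $l$ with layers $i$ and $j$. The \emph{Hall Lie ring}
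  is $\Z^I$ with the bracket
  $$
  [\delta_i,\delta_j]=\sum_{l\in I}(f_{ij}^l-f_{ji}^l)\,\delta_l .
  $$
  Forests with admissible cuts are one source of groupoid models \cite{GKTr}.
  Another is given by categories such as the representations of a Dynkin quiver
  over $\F_1$ \cite{Szczesny}. There the connected objects are the
  indecomposables, flags are chains of subobjects, and layers are subquotients.
  The bracket is then the analogue of that of Ringel~\cite{Ringel} and
  Riedtmann~\cite{Riedtmann}.

  We say that $\XX$ \emph{realises} the graded Lie ring $\n_\Z$ if $I=\Phi^+$,
  the resulting weight of an object is the sum of the weights of the layers of
  each of its flags, and $e_\alpha\mapsto\pm\delta_\alpha$ is an isomorphism of
  Lie rings for some choice of signs. This is the meaning of
  Theorem~\ref{main}(c).
\end{blanko}

\begin{blanko}{Trees of types $A$ and $C$.}\label{trees}
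  For $1\leq i\leq j\leq n$, let $L_{ij}$ be the linear tree with nodes labelled
  $i,i+1,\dots,j-1$ from the top to the root. Thus $L_{ii}$ is empty. Let
  $Y_{ij}=Y_{ji}$ be the tree obtained by grafting $L_{in}$ and $L_{jn}$ onto a
  new root labelled $n$. Forests of such trees are closed under admissible cuts.
  With cuts as flags they form a groupoid model (\cite{GKTr}, 2.2 and \S7), and
  $$
  \Delta L_{ij}=\sum_{i\leq r\leq j}L_{ir}\tensor L_{rj},\qquad
  \Delta Y_{ij}=Y_{ij}\tensor1+\sum_{r\geq i,\ s\geq j}L_{ir}L_{js}\tensor Y_{rs}.
  $$
  This is the law \eqref{eq:C}. So the model realises $\n_\Z$ in type $C_n$, and
  the linear trees alone realise it in type $A_{n-1}$. Products of models give
  the `if' part of Theorem~\ref{main}(c). Comparing with part (b) for $n=3$, we
  also see that groupoids cannot be dispensed with for Hopf algebras of trees.
\end{blanko}

\begin{blanko}{Corollary.}
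  {\em The Connes--Kreimer Hopf algebra of rooted trees with three node labels
  has a Hopf subalgebra over $\Z$, generated by nine trees with at most five
  nodes, which cannot be categorified by finite sets for any choice of
  polynomial generators.}
\end{blanko}

For the converse in (c) we first recover the group from the Lie ring.

\begin{blanko}{Lemma.}\label{recover}
  {\em If $\XX$ realises $\n_\Z$, then $\Z[I]\cong\mathcal O(N)$ as graded Hopf
  algebras.}
\end{blanko}

\noindent\emph{Proof.}
Let $U$ be the graded dual of $\Z[I]$. Its primitive elements form the Hall Lie
ring, which we identify with $\n_\Z$. By the Milnor--Moore theorem,
$U\tensor\Q=U(\n_\Q)$. If $\alpha$ is simple, the generator $z_\alpha$ of $\Z[I]$
is primitive, and $z_\alpha^m$ is the only monomial of weight $m\alpha$. Hence
$e_\alpha^m/m!$ lies in $U$. These elements generate Kostant's $\Z$-form of
$U(\n_\Q)$, which is the graded dual of $\mathcal O(N)$ (\cite{Jantzen},
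II.1.12). Dualising the inclusion of that form in $U$ gives an injective map of
graded Hopf algebras $\Z[I]\to\mathcal O(N)$. On indecomposables it is dual to
the identity of $\n_\Z$, so it is also surjective. \done

\begin{blanko}{Proof of Theorem~\ref{main}(c).}
  A connected Dynkin diagram other than $A_n$ and $C_n$ contains $D_4$, $B_3$ or
  $G_2$. In a model realising $\n_\Z$, the objects whose weight is supported on
  a subdiagram form a model for that subdiagram. So it is enough to rule out a
  model $\XX$ for these three root systems. In each of them,
  \begin{equation}\label{eq:only}
    \text{$\theta$ is the only root in which $\alpha_0$ has coefficient at least
    $2$.}
  \end{equation}
  By Lemma~\ref{recover}, the group defined by $\XX$ is $N$. We shall construct
  $\beta_g$ and $c_{g,h}$ satisfying \eqref{c1} and \eqref{c2}, and satisfying
  \eqref{c3} at $v=e_{\alpha_0}$. The argument of \ref{proof} then contradicts
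  Lemma~\ref{compute}.

  \emph{The cochains.} Choose a representative $z_i$ of each $i\in I$. Define a
  polynomial functor $F$ whose monomials in component $i$ are the $3$-flags
  $(A,X,A')$ of $z_i$. The slots are the components of the layers, and the
  active ones are those of $X$. Then $|F|$ is the triple product of $N$. Choose
  an ordering $\omega$ of $F$, and define $\beta_g$ as in \ref{cochains}, so
  that \eqref{c1} holds. Choose also, for every active slot of every such flag,
  a \emph{chart}: an isomorphism from that component to its representative. For
  the flag $(\emptyset,z_i,\emptyset)$ we take the identity.

  Let $(A,B,X,B',A')$ be a $5$-flag of $z_i$; juxtaposition will denote merging
  of layers. The components of $X$ have an order $\omega_{AB}$, coming from the
  $3$-flag $(AB,X,B'A')$. On the other hand, the $5$-flag amounts to the
  $3$-flag $(A,BXB',A')$ together with a $3$-flag of each component of $BXB'$.
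  Through the charts, this identifies $5$-flags with monomials of $F\circ F$,
  and so gives a second order $\omega_{A|B}=\omega*\omega$. Define
  $c_{g,h}=c[\omega_{A|B},\omega_{AB}]$ as before. The bilinear map of
  $\omega_{AB}$ is $\beta_{gh}$, because summing over the refinements of the
  outer layers computes $gh$ and $h^{-1}g^{-1}$. So \eqref{r1} and \eqref{r3}
  again give \eqref{c2}.

  \emph{The cocycle identity.} Consider a $7$-flag $(A,B,C,X,C',B',A')$ of
  $z_i$. Merging layers produces the orders $\omega_{ABC}$, $\omega_{A|BC}$ and
  $\omega_{AB|C}$ on the components of $X$. A component $W$ of $CXC'$ now has
  two charts. One comes directly from the flag $(AB,CXC',B'A')$. The other is
  obtained in two steps, by first removing $A,A'$ and then, inside the
  representatives, removing $B,B'$. Order the components $W$ by $\omega_{A|B}$,
  and order the components of $X$ inside each $W$ by means of a chart. Call the
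  result $\omega_{A|B|C}$ if the two-step charts are used, and $\omega'_{A|B|C}$
  if the direct charts are used.

  The last three equations of \eqref{eq:four} hold for the same reasons as
  before. The first holds with $\omega'_{A|B|C}$ in place of $\omega_{A|B|C}$.
  Indeed, $\omega'_{A|B|C}$ and $\omega_{AB|C}$ agree inside each $W$, and they
  order the different $W$ by $\omega_{A|B}$ and $\omega_{AB}$ respectively. By
  \eqref{r2}, the left side of \eqref{c3} is therefore
  $$
  c[\omega_{A|B|C},\,\omega'_{A|B|C}](v).
  $$
  An inversion of these two orders consists of two components of $X$ inside the
  same $W$. For $v=e_{\alpha_0}$ it contributes only if both have weight
  $\alpha_0$. By \eqref{eq:only}, $W$ then has weight $\theta$. As $\theta$ is
  the highest root, $i=\theta$ and the layers $A,B,B',A'$ are empty. But then
  both charts of $W$ are the identity, and there is no inversion. Hence
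  \eqref{c3} holds at $v=e_{\alpha_0}$, as required. \done
\end{blanko}

\begin{blanko}{Final remarks.}
  Property \eqref{eq:only} fails in type $C_3$ because of the root $2\eps_2$. In
  \ref{trees} this root is the tree $Y_{22}$, a root node with two equal
  branches. Its automorphism is what allows the two charts to give different
  orders, and so accounts for the difference between (b) and (c).

  The obstruction lives in characteristic $2$, so the negative results concern
  the integral forms $N$ and $\n_\Z$. They say nothing once $2$ is inverted. We
  do not know whether every unipotent group over $\Q$ is categorifiable.
\end{blanko}

\begin{thebibliography}{99}
\small

\bibitem{Borger} J.~Borger. \emph{Witt vectors, semirings, and total positivity}.
arXiv:1310.3013.

\bibitem{Carter} R.~W.~Carter. \emph{Simple groups of Lie type}. Wiley, 1972.

\bibitem{CC} A.~Connes and C.~Consani. \emph{On the notion of geometry over
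$\F_1$}. J. Algebraic Geom. \textbf{20} (2011), 525--557.

\bibitem{CK} A.~Connes and D.~Kreimer. \emph{Hopf algebras, renormalization and
noncommutative geometry}. Comm. Math. Phys. \textbf{199} (1998), 203--242.

\bibitem{CKM} I.~Contreras, M.~Keller and R.~A.~Mehta. \emph{Frobenius objects in
the category of spans}. arXiv:2106.14743.

\bibitem{DK} T.~Dyckerhoff and M.~Kapranov. \emph{Higher Segal spaces}. Lecture
Notes in Math. 2244, Springer, 2019.

\bibitem{GKT1} I.~G\'alvez-Carrillo, J.~Kock and A.~Tonks. \emph{Decomposition
spaces, incidence algebras and M\"obius inversion I: basic theory}. Adv. Math.
\textbf{331} (2018), 952--1015.

\bibitem{GKTr} I.~G\'alvez-Carrillo, J.~Kock and A.~Tonks. \emph{Decomposition
spaces and restriction species}. arXiv:1708.02570.

\bibitem{GK} N.~Gambino and J.~Kock. \emph{Polynomial functors and polynomial
monads}. Math. Proc. Cambridge Philos. Soc. \textbf{154} (2013), 153--192.

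\bibitem{HKS} P.~Hackney, J.~Kock and J.~Steinebrunner. \emph{The universal
property of the decomposition space of quasisymmetric functions}.
arXiv:2611.08063.

\bibitem{Herpel} S.~Herpel. \emph{On the smoothness of centralizers in reductive
groups}. Trans. Amer. Math. Soc. \textbf{365} (2013), 3753--3774.

\bibitem{Jantzen} J.~C.~Jantzen. \emph{Representations of algebraic groups},
second edition. Amer. Math. Soc., 2003.

\bibitem{Kock} J.~Kock. \emph{Categorification of Hopf algebras of rooted trees}.
Cent. Eur. J. Math. \textbf{11} (2013), 401--422. arXiv:1109.5785.

\bibitem{Lorscheid} O.~Lorscheid. \emph{A blueprinted view on $\F_1$-geometry}.
arXiv:1301.0083.

\bibitem{MacLane} S.~Mac~Lane. \emph{Categories for the working mathematician},
second edition. Springer, 1998.

\bibitem{Riedtmann} Ch.~Riedtmann. \emph{Lie algebras generated by
indecomposables}. J. Algebra \textbf{170} (1994), 526--546.

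\bibitem{Ringel} C.~M.~Ringel. \emph{Hall polynomials for the
representation-finite hereditary algebras}. Adv. Math. \textbf{84} (1990),
137--178.

\bibitem{Steenrod} N.~E.~Steenrod. \emph{Products of cocycles and extensions of
mappings}. Ann. of Math. \textbf{48} (1947), 290--320.

\bibitem{Stern} W.~H.~Stern. \emph{$2$-Segal objects and algebras in spans}.
arXiv:1905.06671.

\bibitem{Szczesny} M.~Szczesny. \emph{Representations of quivers over $\F_1$ and
Hall algebras}. arXiv:1006.0912.

\bibitem{Tits} J.~Tits. \emph{Sur les analogues alg\'ebriques des groupes
semi-simples complexes}. In: Colloque d'alg\`ebre sup\'erieure (Bruxelles, 1956),
261--289, 1957.

\end{thebibliography}

\end{document}
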